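\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[centering,text={15.5cm,23cm}]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\kk}{\Bbbk}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathscr{P}}
\newcommand{\scrS}{\mathscr{S}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\foj}{\mathfrak{j}}
\newcommand{\fou}{\mathfrak{u}}
\newcommand{\fov}{\mathfrak{v}}
\newcommand{\as}{\operatorname{as}}
\newcommand{\ord}{\operatorname{ord}}
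\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title{The Landau-Ginzburg potential from its asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carl, Pumperla and Siebert showed that sums over broken lines patch to a regular
function, the superpotential, on the toric degeneration defined by a consistent
wall structure. We give a short proof of their theorem.

The point is that the superpotential can be characterized without broken lines,
as the unique function with a prescribed asymptotic part. This function exists
because $H^1(\O)$ vanishes on the toric components of the central fiber. Tracing
its coefficients backwards along rays then produces the sum over broken lines.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

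In the Gross-Siebert program a degeneration $\X\to\Spf\kk[\![t]\!]$ is glued
from toric pieces according to a wall structure on a tropical manifold $B$
\cite{GS}. For non-compact $B$, mirror symmetry predicts a distinguished regular
function on $\X$, the Landau-Ginzburg potential. Carl, Pumperla and Siebert
write this function near a point $p\in B$ as a sum over the broken lines ending
at $p$. Their main result \cite[Thm.\,4.10]{CPS} says that these sums are the
expansions of one global function. It underlies the construction of theta
functions in \cite{GHK,GHKK,GHS}.

The difficulty is that the set of broken lines jumps when $p$ moves and one of
them sweeps over a \emph{joint}, a codimension two cell of the wall structure.
Gross, who introduced broken lines, examined the jumps case by case in dimension
two \cite{Gr}. The proof in \cite{CPS} develops a scattering theory for
monomials at three kinds of joints, compares degenerating families of broken
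lines on the two sides of a jump, and makes a second such comparison at walls.
The extension in \cite[\S3]{GHS} also argues joint by joint; in cells of
codimension two it makes the required statement part of the definition of
consistency. For scattering diagrams in a vector space there are proofs by
invariance of tropical curve counts \cite{Ma} and by asymptotic analysis of a
Maurer-Cartan equation \cite{LMY}. For the canonical wall structure there is one
by punctured Gromov-Witten theory \cite{GS2}.

The aim of this note is to prove the theorem of \cite{CPS}, in its original
generality, without comparing the broken lines at different general points. We
construct the function first and expand it afterwards. The steps are as follows.
\begin{enumerate}
\item
A function on $\X$ has an \emph{asymptotic part}: for each unbounded direction
$m$, read off the coefficient of $z^m$ far out in direction $m$
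(Lemma~\ref{Lem: asymptotic}).
\item
A function on the central fiber has exactly one lift to $\X$ whose asymptotic
part receives no corrections (Proposition~\ref{Prop: lift}). This is a \v Cech
argument with no broken lines in it.
\item
The coefficient of $z^m$ in this lift, followed along a ray in direction $m$,
obeys the recursion that defines broken lines
(Proposition~\ref{Prop: expansion}). This proves the theorem
(Theorem~\ref{Thm: W}). Joints occur only as a small set to be avoided.
\item
The statement in \cite{CPS} includes a second way of writing the sum, with lines
allowed to run through joints. It follows from the first by collecting terms
(Proposition~\ref{Prop: generalized}). Steps (1)--(3) do not depend on this.
\end{enumerate}

We use no result of \cite{CPS}. The inputs are the flat family $\X$ with its
charts, which the theorem takes as given, and the cohomology of toric varieties.
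For scattering diagrams in a vector space even these are unnecessary, see the
concluding remarks.

Some of the ideas have appeared before. Reading off the coefficient of $z^m$ in
direction $m$ is how structure constants of theta functions are computed in
\cite{GHK}, \cite[\S6]{GHKK} and \cite[\S3]{GHS}. There it is done once theta
functions are known to be well-defined, whereas here it defines them. In
\cite{LMY}, too, a global object is built first, by analytic means, and then
compared with broken lines. In Step~(4) we follow \cite[\S3]{CPS} in perturbing
a trajectory off the joint, and we use the conserved moment of a planar broken
line, as in \cite{greedy}.

The field $\kk$ is algebraically closed of characteristic $0$, and
$A_k=\kk[t]/(t^{k+1})$. For a polyhedron $\tau$ we write $\Lambda_\tau$ for its
lattice of integral tangent vectors and $C_\tau=\{m\,|\,\tau+\RR_{\ge0}m\subseteq
\tau\}$ for its asymptotic cone. The \emph{terms} of a Laurent polynomial over
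$A_k$ are its non-zero summands $at^lz^m$, $a\in\kk$.


\section{Charts on the degeneration and broken lines}
\label{sect: setup}

We work in the setting of \cite[Assumption~1.1]{CPS}.

\begin{assumption}
\label{Ass: setup}
Let $(B,\P,\varphi)$ be a polarized integral tropical manifold of dimension $n$
without boundary. We are given open gluing data and a compatible sequence of
consistent structures $\scrS_k$ \cite[Defs.\,2.22, 2.28, 2.41]{GS}. Let
$\X\to\Spf\kk[\![t]\!]$ be the formal toric degeneration they define
\cite[Prop.\,2.42]{GS}, and $X_k$ its reduction modulo $t^{k+1}$.
\end{assumption}

Here is what we need to know about these objects. Maximal cells of $\P$ are
denoted $\sigma$, and cells of codimension one $\rho$.

\subsection{The central fiber}
The scheme $X_0$ is the union of the toric varieties $X_\sigma$, glued along
toric strata $X_\tau$, $\tau\in\P$. The fan of $X_\tau$ is the normal fan of
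$\tau$, whose support is convex. Hence by Demazure vanishing
\cite[Thm.\,9.2.3]{CLS},
\begin{equation}
\label{Eqn: toric}
\Gamma(X_\tau,\O)=\kk[C_\tau\cap\Lambda_\tau],\qquad H^1(X_\tau,\O)=0.
\end{equation}
There is a cover of $X_0$ by affine open sets $V_v$, one for each vertex $v$,
where $V_v$ is the union of the big tori of the $X_\tau$ with $\tau\ni v$. Its
coordinate ring is the face ring of the complete fan that $\P$ defines at $v$.

Functions on the components $V_v\cap X_\sigma$ patch to a function on $V_v$ as
soon as they agree on the divisors $V_v\cap X_\rho$. Indeed, this can be checked
for each exponent $m$ separately, and the maximal cones containing $m$ are
connected through facets containing $m$.

A toric degeneration is flat by definition, so we have exact sequences
\begin{equation}
\label{Eqn: flat}
0\lra \O_{X_0}\stackrel{t^l}{\lra}\O_{X_l}\lra\O_{X_{l-1}}\lra 0.
\end{equation}

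\subsection{Charts}
The \emph{walls} of $\scrS_k$ cut each $\sigma$ into finitely many convex
polyhedra, the \emph{chambers}. The cells $\rho$ are covered by \emph{slabs}.
Let $U_\sigma\subseteq X_k$ be the open subscheme supported on the big torus of
$X_\sigma$. Each chamber $\fou\subseteq\sigma$ gives an isomorphism
$U_\sigma\simeq\Spec A_k[\Lambda_\sigma]$. We write $F_\fou\in
A_k[\Lambda_\sigma]$ for the resulting expansion of a function $F$. Chambers of
$\scrS_k$ and $\scrS_{k+1}$ with overlapping interiors give the same chart
modulo $t^{k+1}$.

Let $\fou\subseteq\sigma$ and $\fou'\subseteq\sigma'$ be chambers meeting along
an $(n-1)$-cell $\fov$ of the structure. Write
$\Lambda_\sigma=\Lambda_\fov\oplus\ZZ\xi$ with $\xi$ pointing into $\fou$. If
$\sigma\neq\sigma'$, identify the monomials on the two sides by parallel
transport through $\fov$.\footnote{Non-trivial gluing data twist this
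identification by a character of $\Lambda_\sigma$. On monomials tangent to
$\fov$ it is the identification that glues $X_\sigma$ to $X_{\sigma'}$. By the
change of vertex formula for slab functions \cite[\S2.3]{GS}, the map $\theta$
does not depend on the point of $\fov$ used, so the discriminant locus plays no
role.} \emph{Transport} from $\fou$ to $\fou'$ is the $A_k$-linear map
\begin{equation}
\label{Eqn: transport}
\theta(z^{m+d\xi})=(t^\kappa f)^d\,z^{m+d\xi},\qquad m\in\Lambda_\fov,\ d\ge0,
\end{equation}
with $f\in A_k[\Lambda_\fov]$ the function attached to $\fov$. There are two
cases.
\begin{enumerate}
\item
If $\fov$ lies in a wall, then $\kappa=0$ and $f\equiv1$ modulo $t$. The formula
makes sense for all $d\in\ZZ$ and gives the change of chart on $U_\sigma$.
\item
If $\fov\subseteq\rho$ is a slab, then $\kappa\ge1$ is the kink of $\varphi$.
Let $U_\rho\subseteq X_k$ be the open subscheme supported on the big tori of
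$X_\sigma$, $X_{\sigma'}$ and $X_\rho$. By \cite[Lem.\,2.34 and its proof]{GS},
\[
U_\rho=\Spec A_k[\Lambda_\rho][x,y]/(xy-t^\kappa f),\qquad
x_\fou=z^\xi,\quad y_{\fou'}=z^{-\xi}.
\]
\end{enumerate}
Let $F$ be regular on $U_\sigma$ in the first case and on $U_\rho$ in the
second. Denoting by a superscript $(d)$ the part with exponents in
$\Lambda_\fov+d\xi$, we have
\begin{equation}
\label{Eqn: crossing}
F_{\fou'}^{(d)}=\theta\big(F_\fou^{(d)}\big)\qquad\text{for all } d\ge0.
\end{equation}
This is clear for a wall. For a slab, grade by $\deg x=1$, $\deg y=-1$. The part
of degree $d\ge0$ is $A_k[\Lambda_\rho]\,x^d$, and $x_{\fou'}=t^\kappa fz^\xi$.

\subsection{Broken lines}
Fix $W^0\in\Gamma(X_0,\O)$ whose restrictions $W^0_\sigma\in
\kk[C_\sigma\cap\Lambda_\sigma]$ have no constant term. The order zero
superpotential of \cite[\S2]{CPS} is the case $W^0_\sigma=\sum z^m$, with $m$
running over the primitive directions of the unbounded edges of
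$\sigma$.\footnote{For trivial gluing data these sums patch, because the
restriction to $X_\rho$ is the sum over the extremal rays of $C_\rho$. In
general, that they patch is part of the setup of \cite{CPS} and the purpose of
Assumption~2.2 there. It is also the assertion of the theorem modulo $t$. We
need no other condition on the gluing data.}

\begin{definition}
\label{Def: broken line}
(Cf.\ \cite[Def.\,4.2]{CPS}.) A \emph{broken line} is a path
$\beta:(-\infty,0]\to B$ that avoids the joints and consists of finitely many
straight segments, running through the interiors of successive neighboring
chambers $\fou_1,\ldots,\fou_r$. The $i$-th segment carries a monomial
$a_it^{l_i}z^{m_i}$ and has velocity $-m_i$. We require:
\begin{enumerate}
\item
The first monomial is a term of $W^0_\sigma$, where $\sigma\supseteq\fou_1$.
\item
Each further monomial is a term of the transport of the preceding one.
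\end{enumerate}
The \emph{type} of $\beta$ is its list of chambers and monomials. For
$p\in\Int\fou$ let $W^k(p)$ be the sum of the last monomials of all broken lines
ending at $p$.
\end{definition}

\begin{remark}
\label{Rem: finite}
Only finitely many types end in a given chamber. In fact, by
\eqref{Eqn: transport} each crossing either raises $l_i$ or is a wall crossing
that keeps the monomial. There are at most $k$ crossings of the first kind.
Between them $\beta$ is straight and stays in one maximal cell, so it enters no
chamber twice. Thus the length of $\beta$ is bounded, and only finitely many
cells are within reach.
\end{remark}

A broken line is determined by its type and endpoint, so the sum $W^k(p)$ is
finite. As in \cite[Def.\,4.6]{CPS}, call $p$ \emph{general} if for no type it
lies on the boundary of the set of endpoints. Then $W^k$ is constant near $p$.


\section{Asymptotic parts and lifting from the central fiber}

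The following lemma uses only the case $d=0$ of \eqref{Eqn: crossing}: the
coefficient of $z^m$ does not change across a wall or slab tangent to $m$.

\begin{lemma}
\label{Lem: asymptotic}
Let $F$ be a function on $U_\sigma$.
\begin{enumerate}
\item
For $m\in C_\sigma\cap\Lambda_\sigma$ there are chambers $\fou\subseteq\sigma$
with $m\in C_\fou$, and the coefficient $c_m\in A_k$ of $z^m$ in $F_\fou$ is the
same for all of them. We define the \emph{asymptotic part} of $F$ as
\[
\as_\sigma F=\sum_m c_mz^m\ \in\ A_k[C_\sigma\cap\Lambda_\sigma]
=A_k\otimes_\kk\Gamma(X_\sigma,\O).
\]
\item
If $\rho$ is a common facet of $\sigma,\sigma'$ and $F$ is regular on $U_\rho$,
then $\as_\sigma F$ and $\as_{\sigma'}F$ agree on $X_\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A ray in $\sigma$ with direction $m$ eventually stays in one chamber, which
shows existence. Given two such chambers, join interior points by a segment and
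translate the segment by $\lambda m$, $\lambda\gg0$. Its endpoints remain in the
interiors of the two chambers, and it now misses each of the finitely many walls
not tangent to $m$. After a small perturbation it also misses the joints. So the
coefficient of $z^m$ is constant along it. The sum is finite because there are
only finitely many $F_\fou$.

(2) Restriction to $X_\rho$ keeps the terms with $m\in C_\rho$. For such an $m$,
one of the finitely many slabs in $\rho$ has $m$ in its asymptotic cone, and
then so do the two adjacent chambers. Compute both coefficients in these
chambers.
\end{proof}

\begin{proposition}
\label{Prop: lift}
There is a unique $F\in\Gamma(X_k,\O)$ with $\as_\sigma F=W^0_\sigma$ for all
$\sigma$.
\end{proposition}

\begin{proof}
Keeping $\scrS_k$ fixed, we prove the statement for $X_l$ by induction on $l\le
k$. For $h\in\kk[\Lambda_\sigma]$ the function $t^lh$ has the same expansion
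modulo $t^{l+1}$ in all chambers of $\sigma$. Hence on $X_l$,
\begin{equation}
\label{Eqn: top order}
\as_\sigma(t^lh)=t^l\cdot(\text{the part of $h$ with exponents in $C_\sigma$}).
\end{equation}
By \eqref{Eqn: toric} this equals $t^lh$ if $h$ is regular on $X_\sigma$. The
case $l=0$ follows, and so does uniqueness: two solutions on $X_l$ agree on
$X_{l-1}$, hence differ by $t^lh$ with $h\in\Gamma(X_0,\O)$, and
\eqref{Eqn: top order} forces $h=0$.

For existence, lift the solution from $X_{l-1}$ to a function $G_v$ on $X_l$
over each affine set $V_v$. By \eqref{Eqn: flat} we have
$G_v-G_{v'}=t^lh_{vv'}$ for a \v Cech cocycle $(h_{vv'})$ of $\O_{X_0}$. Since
$H^1(X_\sigma,\O)=0$, there are functions $h_v^\sigma$ on $V_v\cap X_\sigma$,
$v\in\sigma$, with
\[
h_v^\sigma-h_{v'}^\sigma=h_{vv'}|_{X_\sigma}.
\]
The function $G_v-t^lh_v^\sigma$ on $U_\sigma$ is then independent of $v$. Its
asymptotic part is $W^0_\sigma+t^lg$ for some $g\in\Gamma(X_\sigma,\O)$. Adding
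$g$ to all $h_v^\sigma$, we arrange that
\begin{equation}
\label{Eqn: normalization}
\as_\sigma(t^lh_v^\sigma)=\as_\sigma G_v-W^0_\sigma.
\end{equation}

Now let $\rho$ be a common facet of $\sigma,\sigma'$. The difference
$\delta=h_v^\sigma|_{X_\rho}-h_v^{\sigma'}|_{X_\rho}$ is independent of
$v\in\rho$. It is therefore regular on all of $X_\rho$, and has exponents only
in $C_\rho$. Thus \eqref{Eqn: top order} and \eqref{Eqn: normalization} give
\[
t^l\delta=\big(\as_\sigma G_v-W^0_\sigma\big)\big|_{X_\rho}
-\big(\as_{\sigma'}G_v-W^0_{\sigma'}\big)\big|_{X_\rho},
\]
which vanishes by Lemma~\ref{Lem: asymptotic},(2). Hence for each $v$ the
$h_v^\sigma$ patch to a function $h_v$ on $V_v$. The functions $G_v-t^lh_v$
agree on overlaps and define $F$.
\end{proof}


\section{The expansion of the lift via broken lines}

Let $F$ be the function from Proposition~\ref{Prop: lift}.

\begin{proposition}
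\label{Prop: expansion}
For every chamber $\fou$ and every general $p\in\fou$ we have $W^k(p)=F_\fou$.
\end{proposition}

\begin{proof}
By a \emph{backward path} we mean a finite path that is straight, with integral
direction, inside each chamber and passes transversally from one chamber to the
next. Call a pair $(p,m)$ \emph{good} if no backward path leaving $p$ in
direction $m$ runs into a joint, and call $p$ \emph{very general} if all $(p,m)$
are good. For a fixed sequence of directions and of cells crossed, the starting
points of the paths running into a given joint lie in a hyperplane. This gives
countably many hyperplanes, so very general points are dense. Since $W^k$ is
constant near a general point, we may assume $p$ very general.

Write $[\,\cdot\,]_{l,m}$ for the coefficient of $t^lz^m$. For $m=0$ it vanishes
on both sides, because $0\in C_\fou$ and $W^0_\sigma$ has no constant term. It
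remains to show
\[
[W^k(p)]_{l,m}=[F_\fou]_{l,m}
\]
for all good pairs with $p\in\Int\fou$, $\fou\subseteq\sigma$ and $m\ne0$. We
use induction on $l$, and for fixed $l$ on the number of chambers met by
$(p+\RR_{\ge0}m)\cap\sigma$.

Suppose first that the ray $p+\RR_{\ge0}m$ stays in $\fou$. The only candidate
for a broken line is then the ray itself, so the left-hand side is
$[W^0_\sigma]_{l,m}$. So is the right-hand side, since $m\in C_\fou$ and
$\as_\sigma F=W^0_\sigma$.

Otherwise the ray passes into a chamber $\fou'$, at a point $q$ not on a joint.
Consider the monomials $t^{l'}z^{m'}$ with $m'$ pointing from $q$ into
$\Int\fou'$. Let $c_{l',m'}$ be the coefficient of $t^lz^m$ in the transport of
$t^{l'}z^{m'}$ to $\fou$. For small $\varepsilon>0$,
Definition~\ref{Def: broken line} and \eqref{Eqn: crossing} give, respectively,
\begin{equation}
\label{Eqn: recursion}
[W^k(p)]_{l,m}=\sum_{l',m'}c_{l',m'}\,[W^k(q+\varepsilon m')]_{l',m'},\qquad
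[F_\fou]_{l,m}=\sum_{l',m'}c_{l',m'}\,[F_{\fou'}]_{l',m'}.
\end{equation}
The sums are finite, and the pairs $(q+\varepsilon m',m')$ are again good. If
$c_{l',m'}\neq0$, then either $l'<l$, or $q$ lies on a wall and $(l',m')=(l,m)$.
In the second case the ray from $q+\varepsilon m$ meets one chamber fewer. So by
induction the two sums agree term by term.
\end{proof}

We can now state the theorem of \cite{CPS}, together with the characterization
of the superpotential that the proof provides.

\begin{theorem}
\label{Thm: W}
Under Assumption~\ref{Ass: setup} there is a unique formal function
$W:\X\to\AA^1$ whose expansion modulo $t^{k+1}$ in each chamber $\fou$ of
$\scrS_k$ equals $W^k(p)$, for all $k$ and all general $p\in\fou$. In
particular, $W^k(p)$ is independent of $p\in\fou$ and is compatible with changes
of chambers and of strata. Moreover, $W$ is the only function on $\X$ with
$\as_\sigma W=W^0_\sigma$ for all $\sigma$, to all orders.
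\end{theorem}

\begin{proof}
Propositions~\ref{Prop: lift} and~\ref{Prop: expansion} give a function $F^k$ on
$X_k$ with the required expansions. It is unique because the expansions
determine the asymptotic part. Given $m\in C_\sigma\cap\Lambda_\sigma$, a
general ray in direction $m$ eventually stays in the interior of one chamber of
$\scrS_k$ and of one chamber of $\scrS_{k+1}$. Hence $\as_\sigma$ commutes with
restriction from $X_{k+1}$ to $X_k$. By uniqueness $F^{k+1}$ restricts to $F^k$,
and we put $W=\varprojlim F^k$.

In \cite[(4.2)]{CPS} the sum is read in each of the rings $R^k_{g,\sigma}$ from
which $X_k$ is glued, where $g:\omega\to\tau$, $\tau\subseteq\sigma$ and
$\omega\cap\fou\neq\emptyset$. This is no further condition. As a global
function, $F^k$ has compatible values in all these rings. The change of strata
embeds $R^k_{\omega\to\sigma,\sigma}$ into
$R^k_{\sigma\to\sigma,\sigma}=A_k[\Lambda_\sigma]$, as the span of the monomials
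defined along $\Int\omega$. So $W^k(p)=F^k_\fou$ lies in this subring, and its
image in $R^k_{g,\sigma}$ is the value of $F^k$ there.\footnote{In
\cite[Def.\,4.1]{CPS} only monomials defined on all of $\fou\cap\fou'$ are
transported. Imposing this does not affect Proposition~\ref{Prop: expansion}: it
removes from \eqref{Eqn: recursion} only indices with
$[F_{\fou'}]_{l',m'}=0$.}
\end{proof}


\section{Broken lines through joints}

The theorem in \cite{CPS} also asserts formula (4.4) of that paper, in which
lines may cross joints transversally. That formula is phrased in terms of a rule
for transport through a joint, which we first recall and justify.

Let $\foj$ be a joint and $\tau$ the smallest cell containing it. In this
section an exponent $e$ records the power of $t$ as well as a tangent vector
$\bar e$. A chart at a vertex of $\tau$ identifies the exponents on all
$\sigma\supseteq\tau$, and $\ord_\sigma e$ denotes the power of $t$ on $\sigma$.
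Let $P$ be the monoid of exponents with all $\ord_\sigma e\ge0$. Its group of
units is $\Lambda_\tau$. Let $K$ be the field of fractions of
$\kk[\Lambda_\tau]$, and put
\[
R=K\otimes_{\kk[\Lambda_\tau]}
\kk[P]\big/\big(z^e\,\big|\,\ord_\sigma e>k\text{ for some }\sigma\supseteq\tau\big).
\]
This ring contains the rings $R^k_{\omega\to\tau,\sigma}$ used in
\cite[\S3]{CPS}. The walls and slabs containing $\foj$ project to half-lines in
the plane $Q$ normal to $\foj$. Crossing one of them acts on $R$ by $z^e\mapsto
f^dz^e$ as in \eqref{Eqn: transport}, with $t^\kappa$ now absorbed in $e$.
Consistency says that a full turn acts trivially.

Fix $e_0\in P$ not tangent to $\foj$. Let $\theta_e$ be the automorphism of $R$
given by a path in $Q\setminus\{0\}$ from $-\bar e$ to $\bar e_0$. The
\emph{results of transport} of $z^{e_0}$ through $\foj$ are defined as the
non-zero terms $a_ez^e$ in
\begin{equation}
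\label{Eqn: joint}
z^{e_0}=\sum_e a_e\,\theta_e(z^e),\qquad a_e\in\kk.
\end{equation}
The sum is finite and runs over exponents not tangent to $\foj$ with $z^e\neq0$
in $R$. If an end of the path lies on a half-line, either side may be used,
since the crossing fixes the monomial in question.

A \emph{local line} is a broken line in $Q\setminus\{0\}$ that is unbounded in
both directions and starts with the monomial $z^{e_0}$. Its \emph{moment}
$\det(\beta,\bar e)$ is constant along it, because at a bend the image of $\bar
e$ in $Q$ changes by a multiple of the position $\beta$. Fixing the moment
amounts to fixing the incoming line. For a given last exponent it equally
amounts to fixing the outgoing line.

\begin{lemma}
\label{Lem: joint}
Equation~\eqref{Eqn: joint} has a unique solution. For any $\mu\neq0$, the term
$a_ez^e$ is the sum of the last monomials of the local lines with moment $\mu$
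and last exponent $e$.
\end{lemma}

\begin{proof}
Follow the incoming line of moment $\mu$, and at each crossing replace a
monomial by the terms of its transport. Read in the initial chamber, the total
remains $z^{e_0}$. The process stops as in Remark~\ref{Rem: finite}, with each
monomial $z^e$ leaving in direction $-\bar e$. By convexity of $\varphi$ its
order is largest on the cell in which it leaves, so $z^e\ne0$ in $R$. Thus the
local lines give a solution.

For uniqueness, grade $R$ by $P/\Lambda_\tau$ and filter it by
$\nu=\sum_{\sigma\supseteq\tau}\ord_\sigma$. Up to terms of higher $\nu$, a wall
acts trivially and a slab multiplies each graded piece by an element of
$K^\times$. Suppose $\sum b_e\theta_e(z^e)=0$ is a non-trivial relation, and let
$c\in P/\Lambda_\tau$ be a class of least $\nu$ occurring in it. The vectors
$-\bar e$, $e\in c$, agree modulo $\Lambda_\tau$, so they point from $\tau$ into
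a common maximal cell. Their paths can therefore be chosen to cross the same
slabs. The part of degree $c$ of the relation then reads $u\sum_{e\in
c}b_ez^e=0$ with $u\in K^\times$, a contradiction.
\end{proof}

A path is \emph{transverse} to the joints if it meets them only at relatively
interior points and in non-tangent directions. \emph{Generalized broken lines}
\cite[Rem.\,4.8]{CPS} are defined like broken lines, except that they need only
be transverse to the joints, where they use \eqref{Eqn: joint}. Their segments
may run inside walls or slabs, and a last crossing at the endpoint is allowed.

\begin{proposition}
\label{Prop: generalized}
Let $p\in\fou$ be such that every limit of broken lines ending at $p$ is
transverse to the joints. Then modulo $t^{k+1}$, the expansion $W_\fou$ is the
sum of the last monomials of the generalized broken lines ending at $p\in\fou$.
\end{proposition}

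\begin{proof}
Take a very general $p'\in\fou$ close to $p$, so that $W_\fou=W^k(p')$. There
are finitely many types, and a broken line of given type depends affinely on its
endpoint. Hence each broken line ending at $p'$ has a limit ending at $p$. We
collect the terms of $W^k(p')$ according to this limit, regarded as a transverse
path $\bar\beta$ with an exponent on each segment.

Given any such $\bar\beta$, the broken lines with limit $\bar\beta$ are found by
going backwards from $p'$ alongside it. At a crossing away from the joints there
is nothing to choose. Near a joint only walls and slabs containing that joint
are met. So the choices there are the local lines with prescribed first and last
exponents and a prescribed outgoing line. Each choice stays within distance
$O(|p'-p|)$ of $\bar\beta$, and its moment is non-zero since $p'$ is very
general. By Lemma~\ref{Lem: joint} their coefficients add up to $a_e$, whatever
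the outgoing line.

Thus the broken lines with limit $\bar\beta$ contribute the last monomial of the
generalized broken line supported on $\bar\beta$ if there is one, and zero
otherwise. In particular there are no more generalized broken lines than types,
and a single $p'$ serves for all of them.
\end{proof}

Theorem~\ref{Thm: W} and Proposition~\ref{Prop: generalized} together give all
of \cite[Thm.\,4.10]{CPS}.


\section*{Concluding remarks}

The theorem is most often quoted for a scattering diagram in a vector space
$\Lambda_\RR$, as in \cite{GHKK}. This case shows that the jumps of broken lines
are not being absorbed by the construction of $\X$: they still occur, but no
geometry is needed. Work modulo $t^{k+1}$ and add trivial walls to make the
chambers convex. By consistency, a family $(F_\fou)$ compatible with wall
crossing is the same as one element of $A_k[\Lambda]$. So
Lemma~\ref{Lem: asymptotic},(1) defines an $A_k$-linear endomorphism $\as$ of
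$A_k[\Lambda]$. It is the identity modulo the nilpotent element $t$, hence
bijective. The proof of Proposition~\ref{Prop: expansion} now shows, for
$m\neq0$, that the sums over broken lines with initial monomial $z^m$ are the
expansions of the single element
\[
\vartheta_m=\as^{-1}(z^m).
\]


\begin{thebibliography}{GHKK}

\bibitem[CPS]{CPS}
M.~Carl, M.~Pumperla, B.~Siebert:
\emph{A tropical view on Landau-Ginzburg models},
arXiv:2205.07753.

\bibitem[C+]{greedy}
M.-W.~Cheung, M.~Gross, G.~Muller, G.~Musiker, D.~Rupel, S.~Stella, H.~Williams:
\emph{The greedy basis equals the theta basis: a rank two haiku},
J.\ Combin.\ Theory Ser.~A~\textbf{145} (2017).

\bibitem[CLS]{CLS}
D.~Cox, J.~Little, H.~Schenck:
\emph{Toric varieties},
Grad.\ Stud.\ Math.~\textbf{124}, Amer.\ Math.\ Soc.\ 2011.

\bibitem[Gr]{Gr}
M.~Gross:
\emph{Mirror symmetry for $\mathbb{P}^2$ and tropical geometry},
Adv.\ Math.~\textbf{224} (2010).

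\bibitem[GHK]{GHK}
M.~Gross, P.~Hacking, S.~Keel:
\emph{Mirror symmetry for log Calabi-Yau surfaces I},
Publ.\ Math.\ IH\'ES~\textbf{122} (2015).

\bibitem[GHKK]{GHKK}
M.~Gross, P.~Hacking, S.~Keel, M.~Kontsevich:
\emph{Canonical bases for cluster algebras},
J.\ Amer.\ Math.\ Soc.~\textbf{31} (2018).

\bibitem[GHS]{GHS}
M.~Gross, P.~Hacking, B.~Siebert:
\emph{Theta functions on varieties with effective anti-canonical class},
Mem.\ Amer.\ Math.\ Soc.~\textbf{278} (2022), arXiv:1601.07081.

\bibitem[GS1]{GS}
M.~Gross, B.~Siebert:
\emph{From real affine geometry to complex geometry},
Ann.\ of Math.~\textbf{174} (2011), arXiv:math/0703822.

\bibitem[GS2]{GS2}
M.~Gross, B.~Siebert:
\emph{The canonical wall structure and intrinsic mirror symmetry},
Invent.\ Math.~\textbf{229} (2022), arXiv:2105.02502.

\bibitem[LMY]{LMY}
N.C.~Leung, Z.N.~Ma, M.B.~Young:
\emph{Refined scattering diagrams and theta functions from asymptotic analysis
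of Maurer-Cartan equations},
arXiv:1902.05765.

\bibitem[Ma]{Ma}
T.~Mandel:
\emph{Scattering diagrams, theta functions, and refined tropical curve counts},
arXiv:1503.06183.

\end{thebibliography}

\end{document}
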